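\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ost}{\mathrm{ost}}

\title{Order-Invariance in the Two-Variable Fragment,\\ with and without Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every order-invariant sentence of the two-variable fragment is equivalent, over finite structures, to a first-order sentence which does not mention the order; the same holds, over finite vertex-coloured graphs, for the two-variable fragment with counting.

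\vspace{0.2cm}

\noindent
{\bf Keywords: } order-invariance, finite model theory, two-variable fragment with counting.
\end{abstract}

\section{Introduction}

Let $\fA$ be a finite relational structure, $<$ a linear order on its domain, and $\varphi$ a first-order sentence which may mention both. If $\fA$ is a database, then $<$ records how its elements happen to be laid out in memory, and $\varphi$ is a legitimate query only if its truth-value is the same for every layout. Such sentences are called \emph{order-invariant}. Can they say anything that could not have been said without the order?

If invariance is demanded over infinite structures too, they cannot: this is a well-known consequence of Craig's interpolation theorem. Over finite structures they can, as Gurevich showed (see Libkin~\cite{libkin}, Chapter~5). One response is to restrict the structures. Thus, the order adds nothing over trees given by their child relation (Benedikt and Segoufin~\cite{bs}), or over structures of bounded tree-depth (Eickmeyer \emph{et al.}~\cite{eeh}).

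Another response is to restrict the sentences. Zeume and Harwath~\cite{zh} showed that order-invariance is decidable for the two-variable fragment, $\cL^2$. The question then arises whether every order-invariant $\cL^2$-sentence defines a first-order property. Grange~\cite{grange} proved that this is so over structures of bounded degree, both for $\cL^2$ and for its extension $\cC^2$ with counting quantifiers. Bednarczyk and Grange~\cite{bg} left the general question open. They expected a negative answer, having found a counterexample for sentences which are required to be invariant only over a certain class of tree-like structures. We know of no later progress.

In this paper, we show that the answer is positive. Every order-invariant $\cL^2$-sentence is equivalent, over all finite structures, to a first-order sentence without the order. We prove the same for $\cC^2$ over all finite vertex-coloured graphs, with no bound on the degree. Both translations are effective. For $\cC^2$ over arbitrary signatures we obtain a weaker conclusion: the property defined and its complement both lie in monadic NP.

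Our method comes from Pratt-Hartmann's analysis~\cite{ph} of the data-complexity of $\cC^2$. There, a model is first equipped with boundedly many extra unary predicates, and each element is described by its \emph{star-type}. A finite structure is then spliced into the model, or the links between elements are exchanged, in such a way that no star-type changes. A linear order does not survive surgery of this kind. We therefore first show that a suitably chosen order can be replaced by unary predicates, and afterwards use the surgery to make two different orders indistinguishable.

\section{Preliminaries}

Fix a finite relational signature $\sigma$ not containing $<$. Structures are non-empty, and equality is always available. The fragment $\cC^2$ consists of the formulas in the variables $x$ and $y$ built from atoms by Boolean connectives and the quantifiers $\exists_{\geq m}$ ($m \geq 1$). The fragment $\cL^2$ allows only $m = 1$. An \emph{ordered structure} is a $\sigma$-structure together with a linear order interpreting $<$. If $\sigma$ consists of unary predicates and one binary predicate, a \emph{graph} is a $\sigma$-structure in which the binary predicate is symmetric and irreflexive.

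\begin{definition}
Let $\mathcal{K}$ be a class of finite $\sigma$-structures. A sentence $\varphi$ over $\sigma \cup \{<\}$ is \emph{order-invariant over} $\mathcal{K}$ if, for each $\fA \in \mathcal{K}$, it has the same truth-value under all linear orders of $A$. We then write $P_\varphi$ for the class of those $\fA \in \mathcal{K}$ in which it is true. If $\mathcal{K}$ is not mentioned, it is the class of all finite $\sigma$-structures.
\end{definition}

For example, $\exists x \exists y (x < y \wedge \exists x (y < x))$ is order-invariant. It says that there are at least three elements, which $\cL^2$ cannot say without the order.

For the rest of the paper, fix a $\cC^2$-sentence $\varphi$ over $\sigma \cup \{<\}$. Let $q$ be its quantifier depth and $k$ its largest subscript. Thus $k = 1$ if $\varphi$ is in $\cL^2$.

The \emph{1-type} $\tp[a]$ of an element is the set of $\sigma$-literals in $x$ which it satisfies. The \emph{2-type} $\tp[a,b]$ of two distinct elements is defined likewise. Neither mentions the order.

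\begin{definition}
Let $\fA$ be a structure, finite or infinite, and $f$ a function from $A$ to a finite set. The \emph{star-type} $\st_f(a)$ consists of the value $f(a)$ together with an \emph{entry}
\[
\min\big(k,\ |\{ b \neq a : \tp[a,b] = \tau,\ f(b) = R \}|\big)
\]
for each index $(\tau, R)$. If $\fA$ is ordered, the \emph{ordered star-type} $\ost_f(a)$ is defined in the same way, except that the elements $b < a$ and $b > a$ are counted in separate entries.

The elements counted in an entry \emph{contribute} to it. An entry is \emph{full} if it equals $k$. A set \emph{contains witnesses} for a star-type of $a$, ordered or not, if it contains at least $v$ contributors to each entry of value $v$.
\end{definition}

Finitely many witnesses always suffice, and they include all contributors to every entry which is not full.

\begin{remark}\label{rem:coarse}
If $g(b)$ is a function of $f(b)$, then $\st_g(a)$ is obtained from $\st_f(a)$ by adding entries and truncating at $k$. Witnesses for $\st_f(a)$ are then also witnesses for $\st_g(a)$. The same holds for ordered star-types.
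\end{remark}

In any ordered structure, put
\[
t_0(a) = \tp[a], \qquad t_{j+1}(a) = \ost_{t_j}(a).
\]
Each $t_j$ has finitely many possible values, and each value is defined by a first-order formula. We indicate the structure by a superscript where necessary. The following fact is standard.

\begin{lemma}\label{lma:types}
The value $t_j(a)$ determines, independently of the ordered structure, whether $a$ satisfies a given $\cC^2$-formula having at most one free variable, depth at most $j$ and subscripts at most $k$. In particular, the value $t_q(a)$ of any one element determines the truth-value of $\varphi$.
\end{lemma}
\begin{proof}
We use induction on $j$. It suffices to consider $\exists_{\geq m} y\, \theta$, where $\theta$ is a Boolean combination of atoms and of formulas of smaller depth with at most one free variable. Whether $\theta(a,a)$ holds is determined by $t_{j-1}(a)$. For $b \neq a$, whether $\theta(a,b)$ holds is determined by $t_{j-1}(a)$ and the index of the entry of $t_j(a)$ to which $b$ contributes. Since $m \leq k$, the truncated counts suffice.
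\end{proof}

\section{Star-types and orders}\label{sec:colours}

In this section, we show that every finite structure can be divided into boundedly many consecutive blocks so that the order within the blocks has no effect on the values $t_q(a)$. We use the following theorem of Chv\'atal and Lov\'asz~\cite{cl}.

\begin{lemma}\label{lma:cl}
Every finite directed graph without loops has an independent set $Q$ such that every vertex has a directed path of length at most $2$ to some member of $Q$.
\end{lemma}

\begin{lemma}\label{lma:levels}
For every $m$ there exists $L$ with the following property. Let $E_1, \ldots, E_m$ be irreflexive binary relations on a finite set $A$. Then the elements of $A$ can be assigned levels in $\{1, \ldots, L\}$ so that, for each $h$, any element with an $E_h$-successor on its own level has at least $k$ $E_h$-successors on higher levels and at least $k$ on lower levels.
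\end{lemma}
\begin{proof}
We first prove a one-sided statement. Given $k_1, \ldots, k_m \geq 0$, we ask that any element with an $E_h$-successor on its own level have at least $k_h$ on higher levels. We show by induction on $n = \sum_h k_h$ that $L(n)$ levels suffice, where $L(0) = 1$ and $L(n) = 1 + 2mL(n-1)$. The case $n = 0$ is trivial.

For $n > 0$, let $E$ be the union of those $E_h$ with $k_h > 0$, and let $Q_0$ be given by Lemma~\ref{lma:cl} for $(A,E)$. Let $Q_1$ consist of the other elements having an $E$-successor in $Q_0$, and let $Q_2$ be the rest. Every element of $Q_2$ has an $E$-successor in $Q_1$. Place $Q_0$ on a single top level, $Q_1$ below it, and $Q_2$ below $Q_1$. The elements of $Q_0$ meet the requirement, since $Q_0$ is independent.

For each $a \in Q_i$ ($i = 1,2$), choose $h$ with $k_h > 0$ such that $a$ has an $E_h$-successor in $Q_{i-1}$. These choices divide $Q_i$ into at most $m$ parts. Give each part its own interval of levels, and apply the inductive hypothesis to it with the corresponding $k_h$ reduced by one. This proves the one-sided statement.

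Now apply that statement with every $k_h = k$. Apply it again inside each resulting level, with `lower' in place of `higher', and order the pairs of levels lexicographically.
\end{proof}

Let $L$ be given by Lemma~\ref{lma:levels}, with $m$ the number of 2-types. We define finite linearly ordered sets $\Gamma_0, \ldots, \Gamma_q$. Let $\Gamma_0$ be the set of 1-types, in any order.

Given $\Gamma_j$, consider the possible star-types $s$ with respect to functions into $\Gamma_j \times \{1, \ldots, L\}$. Let $(R,l)$ be the first component of $s$. Call $s$ \emph{settled} if, for every 2-type $\tau$ with $s(\tau,(R,l)) > 0$,
\[
\sum_{l' > l} s(\tau,(R,l')) \geq k
\quad \mbox{and} \quad
\sum_{l' < l} s(\tau,(R,l')) \geq k .
\]
Let $\Gamma_{j+1}$ be the set of settled star-types, ordered first by $R$, then by $l$, and then arbitrarily.

\begin{definition}
A \emph{colouring} of $\fA$ is a function $c: A \rightarrow \Gamma_q$. Put $c_q = c$, and, for $j < q$, let $(c_j(a), \ell_j(a))$ be the first component of $c_{j+1}(a)$. The colouring is \emph{correct} if, for all $a \in A$ and $j < q$,
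\[
c_0(a) = \tp[a] \quad \mbox{and} \quad c_{j+1}(a) = \st_{(c_j,\ell_j)}(a).
\]
A linear order on $A$ is \emph{compatible} with $c$ if $c(a) < c(b)$ implies $a < b$.
\end{definition}

Represent a colouring by one new unary predicate for each colour. Correctness is then expressed by a $\cC^2$-sentence $\chi$ which does not mention $<$ and has subscripts at most $k$. In particular, $\chi$ is in $\cL^2$ if $\varphi$ is.

\begin{lemma}\label{lma:colour}
\textup{(i)} Every finite structure has a correct colouring.

\textup{(ii)} A correct colouring $c$ remains correct if the relations of the structure are changed in such a way that every element $a$ keeps $\tp[a]$ and $\st_c(a)$.

\textup{(iii)} There are functions $f_j$ on $\Gamma_j$ such that $t_j(a) = f_j(c_j(a))$ in every structure with a correct colouring and a compatible order.
\end{lemma}
\begin{proof}
For (i), suppose $c_j$ has been defined. Obtain $\ell_j$ by applying Lemma~\ref{lma:levels} inside each $c_j$-class, with one relation for each 2-type. Then every $\st_{(c_j,\ell_j)}(a)$ is settled, and we take it as $c_{j+1}(a)$. Statement (ii) follows from Remark~\ref{rem:coarse}.

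For (iii), let $f_0$ be the identity, and suppose $f_j$ given. By Remark~\ref{rem:coarse}, it suffices to compute $\ost_{c_j}(a)$ from $c_{j+1}(a)$. A compatible order respects the lexicographic order of the pairs $(c_j,\ell_j)$. Consider the elements $b$ with $\tp[a,b] = \tau$ and $c_j(b) = R$. If none of them has the same pair as $a$, then the pair of each tells us on which side of $a$ it lies. The two relevant entries are then truncated sums of entries of $c_{j+1}(a)$. Otherwise, both entries are full, because $c_{j+1}(a)$ is settled.
\end{proof}

Let $\Gamma^+$ be the set of colours occurring in correctly coloured, compatibly ordered models of $\varphi$. Every colouring has a compatible order. Hence Lemmas~\ref{lma:types} and~\ref{lma:colour}(iii) give the following.

\begin{lemma}\label{lma:certificate}
Suppose $\varphi$ is order-invariant over $\mathcal{K}$. Let $c$ be a correct colouring of $\fA \in \mathcal{K}$, and let $a \in A$. Then $\fA \in P_\varphi$ if and only if $c(a) \in \Gamma^+$.
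\end{lemma}

\section{Order-invariance for $\cL^2$}

We begin with a consequence which holds for the whole of $\cC^2$.

\begin{theorem}\label{theo:monadic}
If $\varphi$ is an order-invariant $\cC^2$-sentence, then both $P_\varphi$ and its complement are defined, over finite structures, by sentences $\exists \bar{U} \psi$, where $\bar{U}$ is a tuple of unary predicates and $\psi$ a $\cC^2$-sentence without $<$. If $\varphi$ is in $\cL^2$, then $\psi$ may be taken in $\cL^2$.
\end{theorem}
\begin{proof}
Let $\psi^+$ be the conjunction of $\chi$ with the statement that some element has a colour in $\Gamma^+$. Let $\psi^-$ be the conjunction of $\chi$ with the statement that some element has a colour outside $\Gamma^+$. Apply Lemmas~\ref{lma:colour}(i) and~\ref{lma:certificate}.
\end{proof}

We now use two classical results. First, every satisfiable $\cL^2$-sentence, equality being allowed, has a finite model (Mortimer~\cite{mortimer}; see also Gr\"adel \emph{et al.}~\cite{gkv}). Second, if $\psi_1 \wedge \psi_2$ is an unsatisfiable first-order sentence, then there is a first-order sentence $\theta$, using only equality and predicates common to $\psi_1$ and $\psi_2$, such that $\psi_1 \models \theta$ and $\psi_2 \models \neg\theta$ (Craig~\cite{craig}).

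\begin{theorem}\label{theo:L2}
From any order-invariant $\cL^2$-sentence $\varphi$, we can compute a first-order $\sigma$-sentence whose finite models are exactly the members of $P_\varphi$.
\end{theorem}
\begin{proof}
Write the sentences $\psi^+$ and $\psi^-$ of the preceding proof with disjoint sets of colour predicates. A finite model of $\psi^+ \wedge \psi^-$ would have a $\sigma$-reduct lying both inside and outside $P_\varphi$. So this conjunction has no finite model. Being in $\cL^2$, it has no model at all.

Let $\theta$ be an interpolant; it is a $\sigma$-sentence. Every member of $P_\varphi$ expands to a model of $\psi^+$, and so satisfies $\theta$. Every other finite structure expands to a model of $\psi^-$, and so satisfies $\neg\theta$. We can find $\theta$ by enumerating proofs.
\end{proof}

\section{Splicing in graphs}\label{sec:splice}

The proof of Theorem~\ref{theo:L2} breaks down for $\cC^2$, which lacks the finite model property. We begin with an outline of what replaces it.

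If $P_\varphi$ is not first-order definable, there is a single graph $\fM$ with two colourings and two orders. With the first colouring and order, it behaves like a finite member of $P_\varphi$; with the second, like a finite non-member. In the first guise, any definable surgery which preserves star-types, followed by any definable re-ordering, must give a model of $\varphi$. In the second, it must give a model of $\neg\varphi$. We show that the two surgeries can be chosen so that their results agree on $\varphi$.

The splicing in Lemma~\ref{lma:base} and the exchanges in Lemma~\ref{lma:step} are modelled on those of~\cite{ph}. The device of placing samples of every frequent type at both ends of the order is also used by Grange~\cite{grange}.

Throughout this section, fix a graph $\fM$, possibly infinite, and a function $c$ on its domain $M$ which has finitely many values and determines 1-types. Write $\gamma(a)$ for $\st_c(a)$ in $\fM$. The \emph{sign} of a pair of distinct vertices is `edge' or `non-edge'. We write $\bar{s}$ for the sign opposite to $s$, and to \emph{flip} a pair is to change its sign. In a graph, a 2-type is determined by its sign and two 1-types, so we index entries by signs.

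\begin{definition}
A \emph{variant} is an ordered graph $\fX$, with the same domain and unary predicates as $\fM$, such that:
\begin{description}
\item[(V1)] $\st^{\fX}_c(a) = \gamma(a)$ for all $a \in M$;
\item[(V2)] some finite set meets every pair whose signs in $\fX$ and $\fM$ differ.
\end{description}
Its order is arbitrary. The variant is \emph{definable} if its edge relation is first-order definable, with parameters, in $(\fM, <^{\fX})$. Such a definition may not mention $c$.

The $j$-\emph{kind} of $a$ in $\fX$ is the pair $(\gamma(a), t_j^{\fX}(a))$. Its entries are those of $\gamma(a)$ and, if $j > 0$, those of $t^{\fX}_j(a)$. Two variants $j$-\emph{agree on} $W \subseteq M$ if they induce the same ordered graph on $W$, and each element of $W$ has the same $j$-kind in both.
\end{definition}

\begin{remark}\label{rem:witness}
Suppose two variants $j$-agree on $V$, that $a \in V$, and that $V$ contains witnesses for the $j$-kind of $a$ in one of them. Then it does so in the other. Hence, in both variants, elements outside $V$ contribute only to full entries of the $j$-kind of $a$.
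\end{remark}

\begin{definition}
A $j$-\emph{condition} is a tuple $p = (\fX_p, H, H^-, H^+)$, where $\fX_p$ is a variant, $H \subseteq M$ is finite, and $H^-$, $H^+$ are disjoint subsets of $H$ forming, respectively, an initial and a final segment of $\fX_p$. A linear order on $M$ \emph{respects} $p$ if it has $H^-$ as an initial segment and $H^+$ as a final segment. We write $[p]$ for the set of variants which $j$-agree with $\fX_p$ on $H$ and whose order respects $p$.

We call $p$ \emph{flexible} if, for every $\fX \in [p]$ and every finite $W \subseteq M$, there is a finite $W' \supseteq W \cup H$ with the following property. Every linear order which respects $p$ and coincides with $<^{\fX}$ on $W'$ is the order of a definable variant which $j$-agrees with $\fX$ on $W$.
\end{definition}

Informally, under a flexible condition we may re-order all but finitely many vertices as we please, and then restore the kinds of finitely many chosen vertices. Our task is to find a flexible $q$-condition.

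\begin{lemma}\label{lma:base}
There is a flexible $0$-condition.
\end{lemma}
\begin{proof}
Take $\fM$ with any order, and let $H$ be empty. Let a variant $\fX$ and a finite set $W$ be given, and put $W' = W$. Let $S \supseteq W$ be a finite set as in (V2). Let $U \supseteq S$ be a finite set containing witnesses for $\gamma(a)$, both in $\fM$ and in $\fX$, for every $a \in S$.

Splice $\fX|_U$ into $\fM$: pairs inside $U$ take their signs from $\fX$, and all other pairs from $\fM$. Only finitely many pairs change, so the result is definable and satisfies (V2). Under any order coinciding with $<^{\fX}$ on $W$, it $0$-agrees with $\fX$ on $W$.

It remains to check (V1). A vertex outside $U$ has the same neighbours as in $\fM$. A vertex of $U \setminus S$ has the same neighbours as in $\fX$. Now let $a \in S$. A full entry of $\gamma(a)$ keeps the $k$ contributors which it has inside $U$ in $\fX$. Any other entry has no contributors outside $U$ in either $\fM$ or $\fX$, and so has exactly the contributors it has in $\fX$.
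\end{proof}

The next lemma stocks the two ends of the order with samples.

\begin{lemma}\label{lma:samples}
Suppose there is a flexible $j$-condition. Then there are a flexible $j$-condition $p = (\fX_p, H, H^-, H^+)$, a set $F$ of $j$-kinds, and sets $Z^-_\kappa \subseteq H^-$ and $Z^+_\kappa \subseteq H^+$ for $\kappa \in F$, such that, in every member of $[p]$:
\begin{description}
\item[(S1)] every vertex outside $H$ has its $j$-kind in $F$;
\item[(S2)] each of $Z^-_\kappa$ and $Z^+_\kappa$ consists of $2k$ vertices of $j$-kind $\kappa$;
\item[(S3)] $H$ contains witnesses for the $j$-kind of every vertex in these sets.
\end{description}
\end{lemma}
\begin{proof}
Say that a $j$-condition $p'$ \emph{extends} a $j$-condition $p$ if $\fX_{p'} \in [p]$ and each of the three sets of $p'$ includes the corresponding set of $p$. In that case $[p'] \subseteq [p]$, so extension is transitive. If $p$ is flexible, then so is $p'$: enlarge $W$ to include the sets of $p'$, and apply the flexibility of $p$.

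Let $F(p)$ be the set of $j$-kinds realized outside $H$ in members of $[p]$. This set is finite, and cannot grow under extension. Hence there is a flexible condition all of whose extensions $p$ have the same set $F(p)$. Call this set $F$. From now on we consider only these extensions, all of which satisfy (S1).

Let $p$ be one of them, and let $\kappa \in F$. We can add a new vertex of kind $\kappa$ to $H^-$ as follows. Choose $\fX \in [p]$ and $a \notin H$ such that $a$ has kind $\kappa$ in $\fX$. Let $W'$ be given by flexibility for $\fX$ and $W = H \cup \{a\}$. Order $M$ by listing first $W' \setminus H^+$, then $M \setminus W'$, and then $H^+$, ordering each part as in $\fX$. This order respects $p$ and coincides with $<^{\fX}$ on $W'$. It is therefore the order of a variant $\fX'$ which $j$-agrees with $\fX$ on $W$. Then
\[
(\fX',\ W',\ W' \setminus H^+,\ H^+)
\]
extends $p$, and its initial segment contains $a$, which still has kind $\kappa$.

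Symmetrically, we can add such a vertex to $H^+$. Repeating these steps finitely often gives (S2). Finally, enlarge $H$ by the required witnesses in $\fX_p$. By Remark~\ref{rem:witness}, (S3) then holds throughout $[p]$.
\end{proof}

\begin{lemma}\label{lma:step}
If there is a flexible $j$-condition, then there is a flexible $(j+1)$-condition.
\end{lemma}
\begin{proof}
Let $p$, $F$ and the sets $Z^\pm_\kappa$ be as in Lemma~\ref{lma:samples}. Choose $\fX^* \in [p]$ so that the sum of all entries of all the $t_{j+1}(h)$, for $h \in H$, is as large as possible. Let $p^*$ be the $(j+1)$-condition $(\fX^*, H, H^-, H^+)$. Then $[p^*] \subseteq [p]$. We show that $p^*$ is flexible.

Let $\fX \in [p^*]$ and a finite set $W$ be given; we may assume $W \supseteq H$. Let $V \supseteq W$ be a finite set containing witnesses in $\fX$ for $\gamma(w)$ and $t_{j+1}(w)$, for all $w \in W$. By Remark~\ref{rem:coarse}, $V$ also contains witnesses for the $j$-kind of each $w \in W$. Let $W'$ be given by the flexibility of $p$ for $\fX$ and $V$.

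Take any order which respects $p$ and coincides with $<^{\fX}$ on $W'$. It is the order of a definable variant $\fX'$ which $j$-agrees with $\fX$ on $V$. In particular, $\fX' \in [p]$. For the rest of the proof, `kind' means $j$-kind in $\fX'$.

\medskip
\noindent
\emph{The construction.}
Let $w \in W \setminus H$ and $y \notin V$. In $\fX'$, the vertex $y$ contributes to one entry of $t_{j+1}(w)$. Call $(w,y)$ \emph{bad} if the entry of $t^{\fX}_{j+1}(w)$ with the same index is not full.

For each $y \notin V$, run through the vertices $w \in W \setminus H$ in increasing order. If $(w,y)$ is bad, with sign $s$ in $\fX'$, do the following.
\begin{enumerate}
\item Flip $\{w,y\}$ from $s$ to $\bar{s}$.
\item Let $\kappa$ be the kind of $w$, which lies in $F$ by (S1). Put $Z = Z^+_\kappa$ if $w > y$, and $Z = Z^-_\kappa$ otherwise. If some pair $\{z,y\}$ with $z \in Z$ currently has sign $\bar{s}$, flip it to $s$ for the least such $z$.
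\end{enumerate}
Since $y \notin H$, all of $Z$ lies on the same side of $y$ as $w$ does. The operations for $y$ involve only the pairs joining $y$ to $W$, so different vertices $y$ do not interfere.

Call the result $\fX''$. It satisfies (V2), since every flipped pair meets $W$. The operations for $y$ follow a finite table, whose input is $t^{\fX'}_j(y)$ together with the signs and order relations between $y$ and the vertices of $W$. Hence the edge relation of $\fX''$ is definable with parameters in $\fX'$, and so in $\fM$ with the given order.

\medskip
\noindent
\emph{Bad pairs.}
Say that $a$ \emph{absorbs} $(b,s)$ if all those entries of the kind of $a$ to which $b$ would contribute, were $\{a,b\}$ to have sign $s$, are full. This depends only on $s$, on the kinds of $a$ and $b$, and on which of them is greater. Let $(w,y)$ be bad, with sign $s$. We establish three facts.
\begin{description}
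\item[(B1)] $w$ absorbs $(y,s)$.
\item[(B2)] $w$ absorbs $(y,\bar{s})$. Moreover, the entry of $t^{\fX}_{j+1}(w)$ indexed by the side of $w$ on which $y$ lies, the sign $\bar{s}$ and the value $t^{\fX'}_j(y)$ is full.
\item[(B3)] $y$ absorbs $(w,\bar{s})$.
\end{description}
Fact (B1) follows from Remark~\ref{rem:witness}, since $y \notin V$.

For (B2), let $\lambda$ be the kind of $y$, which lies in $F$ by (S1). Put $Y = Z^+_\lambda$ if $y > w$, and $Y = Z^-_\lambda$ otherwise. The $2k$ vertices of $Y$ have the same kind as $y$ and, since $w \notin H$, lie on the same side of $w$ as $y$ does. Also, $\fX$ and $\fX'$ $j$-agree on $Y \cup \{w\}$. Since $(w,y)$ is bad, fewer than $k$ vertices of $Y$ are joined to $w$ with sign $s$. So more than $k$ are joined to it with sign $\bar{s}$, which proves (B2).

For (B3), let $y^*$ be one of the latter vertices. By (S3), and since $w \notin H$, the vertex $y^*$ absorbs $(w,\bar{s})$. Hence so does $y$.

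\medskip
\noindent
\emph{Kinds are preserved.}
Keep the functions $c$ and, if $j > 0$, $f = t^{\fX'}_{j-1}$ fixed. We check that no vertex has its $\st_c$ or $\ost_f$ changed by the construction. Vertices of $V \setminus W$ lie in no flipped pair.

Consider $a \in W$ and a flipped pair $\{a,y\}$. Then $a$ is the vertex $w$ of a bad pair $(w,y)$, or else has the same kind as such a $w$ and lies on the same side of $y$. By (B1) and (B2), $a$ absorbs $y$ with either sign. So only full entries of $a$ gain or lose contributors, and each of them keeps its $k$ witnesses in $V$.

Consider $y \notin V$, and take the operations for $y$ one at a time. If both $\{w,y\}$ and $\{z,y\}$ are flipped, then $w$ and $z$ simply exchange the entries to which they contribute. If only $\{w,y\}$ is flipped, then the entries gaining $w$ are full by (B3). In that case all of $Z$ is joined to $y$ with sign $s$, so the entries losing $w$ keep at least $2k$ contributors.

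Thus (V1) holds, and $\fX''$ is a definable variant. Moreover, $t_i^{\fX''} = t_i^{\fX'}$ for all $i \leq j$, by induction on $i$. Indeed, for $i < j$, the value $t_i^{\fX'}$ is a function of $f$, so Remark~\ref{rem:coarse} applies. No pair inside $V$ has changed. Hence $\fX''$ $j$-agrees with $\fX$ on $V$, and $\fX'' \in [p]$.

\medskip
\noindent
\emph{Agreement at depth $j+1$.}
Let $w \in W$. Because of the witnesses in $V$, every entry of $t_{j+1}(w)$ is at least as large in $\fX''$ as in $\fX$.

For the vertices of $H$, the entries in $\fX$ are those in $\fX^*$, whose sum is maximal over $[p]$. Since $\fX'' \in [p]$, none of them can have increased.

For $w \notin H$, consider an entry which is not full in $\fX$. Its contributors inside $V$ are unchanged. A vertex $y \notin V$ cannot contribute to it in $\fX''$: if $(w,y)$ is not bad, this holds by definition, and if $(w,y)$ is bad, it holds by (B2). So this entry too is unchanged. Thus $\fX''$ $(j+1)$-agrees with $\fX$ on $W$.
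\end{proof}

\begin{lemma}\label{lma:twoOrders}
Let $\prec_1$ and $\prec_2$ be linear orders on $M$. There are variants $\fX_1$ and $\fX_2$, giving $\varphi$ the same truth-value, such that the order and the edge relation of $\fX_i$ are first-order definable with parameters in $(\fM,\prec_i)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lma:base} and~\ref{lma:step}, there is a flexible $q$-condition $p$. Pick $a \in M$, and let $W'$ be given by flexibility for $\fX_p$ and $\{a\}$. For $i = 1,2$, list first $W' \setminus H^+$ as in $\fX_p$, then $M \setminus W'$ according to $\prec_i$, and then $H^+$ as in $\fX_p$.

This order is definable with parameters from $\prec_i$. It respects $p$, and coincides with the order of $\fX_p$ on $W'$. So it is the order of a definable variant $\fX_i$ in which $t_q(a)$ is the same as in $\fX_p$. Now apply Lemma~\ref{lma:types}.
\end{proof}

\section{Order-invariance for $\cC^2$ over graphs}

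\begin{theorem}\label{theo:C2}
From any $\cC^2$-sentence $\varphi$ which is order-invariant over finite graphs, we can compute a first-order $\sigma$-sentence which holds in a finite graph just in case that graph belongs to $P_\varphi$.
\end{theorem}
\begin{proof}
For $i = 1,2$, extend $\sigma$ by a binary predicate $\prec_i$ and by unary predicates representing a colouring $c^i$, using different new symbols for the two values of $i$.

Let $T_1$ consist of the sentence $\chi$ for $c^1$, the axioms saying that $\prec_1$ is a linear order, and the following sentence for every pair of first-order formulas $\eta(x,y,\bar{z})$ and $\rho(x,y,\bar{z})$ over $\sigma \cup \{\prec_1\}$:
\begin{quote}
For all $\bar{z}$: if $\rho$ defines a linear order, and $\eta$ defines a symmetric irreflexive relation which, used as the edge relation, gives every vertex its original $\st_{c^1}$, then $\varphi$ holds with edge relation $\eta$ and order $\rho$.
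\end{quote}
These are all first-order sentences. Define $T_2$ in the same way from $c^2$ and $\prec_2$, with $\neg\varphi$ in place of $\varphi$.

Every graph in $P_\varphi$ expands to a model of $T_1$. To see this, give it a correct colouring and any order. If its edges are changed without changing any star-type, the colouring remains correct, by Lemma~\ref{lma:colour}(ii). By Lemma~\ref{lma:certificate}, the new graph is again in $P_\varphi$, and so satisfies $\varphi$ under every linear order. In the same way, every finite graph outside $P_\varphi$ expands to a model of $T_2$.

We claim that $T_1 \cup T_2$, together with the axioms for graphs, is unsatisfiable. Suppose it has a model, with $\sigma$-reduct $\fM$. The function $c = (c^1,c^2)$ has finitely many values, and determines 1-types by correctness. Let $\fX_1$ and $\fX_2$ be given by Lemma~\ref{lma:twoOrders}. By (V1) and Remark~\ref{rem:coarse}, every vertex has its original $\st_{c^i}$ in $\fX_i$. Hence $T_1$ yields $\fX_1 \models \varphi$, and $T_2$ yields $\fX_2 \models \neg\varphi$. This is a contradiction.

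By compactness, there are finite conjunctions $\psi_i$ of members of $T_i$ and graph axioms such that $\psi_1 \wedge \psi_2$ is unsatisfiable. An interpolant for them is a $\sigma$-sentence which is true in every member of $P_\varphi$ and false in every other finite graph. The theories $T_i$ are effectively enumerable, so it can be found by enumerating proofs.
\end{proof}

Theorems~\ref{theo:L2} and~\ref{theo:C2} also cover sentences which are invariant only over the finite models of an order-free sentence $\delta$ of the same fragment: apply them to $\delta \wedge \varphi$. The counterexample of~\cite{bg} shows that arbitrary classes cannot be allowed here.

We have not proved Theorem~\ref{theo:C2} for arbitrary signatures. The restriction to graphs is used in Lemma~\ref{lma:step}, where a bad pair has only one other sign to take. With more 2-types, the correct replacement might depend on $c(y)$, which a definable variant may not consult. For $\cC^2$ over such signatures, the bound we obtain is that of Theorem~\ref{theo:monadic}.

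\end{document}
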